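\documentclass[a4paper]{article}
\usepackage[margin=25mm,nohead]{geometry}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{cl}{Claim}

\newcommand{\Part}{\ensuremath{\mathrm{Part}}}
\newcommand{\Sum}{\ensuremath{\mathrm{Sum}}}
\newcommand{\all}{\ensuremath{\mathrm{all}}}
\newcommand{\even}{\ensuremath{\mathrm{even}}}
\newcommand{\NPC}{\textbf{NPC}}
\newcommand{\NPH}{\textbf{NP-hard}}
\newcommand{\ov}{\overline}

\begin{document}

\title{On the tractability of partitioning a graph\\ into circuits of prescribed lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We fix a set $L$ of permitted lengths and ask two questions about an
undirected graph. \textbf{Partitioning problem:} can its edge set be split
into circuits with lengths in $L$? \textbf{Sum problem:} is a given integer
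weighting of its edges a sum of such circuits? Two theorems of Seymour, from
1979 and 1981, solve the unrestricted sum problem and the partitioning problem
for even circuits in planar graphs. We prove that partitioning into even
circuits is NP-complete in general, already for maximum degree 4. We also
prove that the sum problem is NP-hard for every nonempty $L$, with the two
possible exceptions $\{3,4,\dots\}$ and $\{4,5,\dots\}$, and that the
partitioning problem is NP-hard for every nonempty $L$ that misses two even
lengths. For infinite $L$ these last two results hold in planar graphs of
maximum degree 4. In particular, it is NP-complete to decide whether a planar
graph can be partitioned into odd circuits, and whether a weighting of a planar
graph by ones and twos is a sum of even circuits.
\end{abstract}

\section{Introduction}

Our graphs are finite, undirected and simple. A \textbf{multigraph} may have
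parallel edges, but it has no loops. A \textbf{circuit} is a connected
2-regular subgraph, and its \textbf{length} is the number of its edges.
Throughout, $L$ is a fixed subset of $\{3,4,5,\dots\}$, and an
\textbf{$L$-circuit} is a circuit whose length belongs to $L$. We study two
decision problems.
\begin{itemize}
\item \textbf{Partitioning problem} (denoted by $\Part(L)$): given a graph
  $G=(V,E)$, can $E$ be \textbf{partitioned} into $L$-circuits?
\item \textbf{Sum problem} (denoted by $\Sum(L)$): given also a positive
  integer weight $w(e)$ for each edge $e$, is there a list of $L$-circuits,
  with repetitions allowed, that \textbf{covers each edge $e$ exactly $w(e)$
  times}?
\end{itemize}
Equivalently, $\Sum(L)$ asks for a partition into $L$-circuits of the
multigraph that has $w(e)$ copies of every edge $e$. A pair of parallel edges
is not a permitted part, as $2\notin L$. We write
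$\all=\{3,4,5,\dots\}$ and $\even=\{4,6,8,\dots\}$.

Our starting point is the work of Bern\'ath and Kir\'aly \cite{BK}, who
classified the problems of packing, covering and partitioning with two objects
such as paths, circuits, trees and cuts. Among other things they showed that
partitioning into two circuits is NP-complete for planar graphs of maximum
degree 4. That hardness comes from Hamiltonicity, and it disappears when the
number of circuits is free: a partition into circuits exists exactly when all
degrees are even. The question here is which conditions can be imposed on the
lengths of the circuits without losing tractability.

Three cases have a long history. The first is $\Part(\even)$, also known as
the even cycle decomposition problem. Seymour \cite{Sey81} proved that a planar
graph has a partition into even circuits if and only if all its degrees are
even and each of its blocks has an even number of edges. Zhang \cite{Zhang}
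extended this to graphs with no $K_5$ minor. The statement fails for $K_5$, and
further obstructions and sufficient conditions were found in
\cite{Rizzi,Mark,MM,HOV}, among other papers. We prove that the problem is
NP-complete. So, unless NP${}={}$co-NP, no list of obstructions can extend
Seymour's theorem to a good characterization for all graphs.

The second is $\Sum(\all)$, the faithful circuit cover problem, whose special
case $w\equiv2$ asks for a cycle double cover. It was solved for planar graphs
by Seymour \cite{Sey79}, and for graphs with no Petersen minor by Alspach,
Goddyn and Zhang \cite{AGZ}. We prove that forbidding any one length greater
than 3 makes the problem NP-hard, even in planar graphs.

The third is that of a single permitted length, where Holyer \cite{Holyer}
proved NP-completeness. For finite $L$ a reduction can rely on all long
circuits being forbidden. The difficulty lies with infinite $L$, where almost
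every circuit may be permitted.

The results are collected in Tables \ref{tab:part} and \ref{tab:sum}. Our
reductions use only the weights 1 and 2, and they need no computability
assumption on $L$. For such weights both problems belong to NP whenever
``$n\in L$'' can be decided in time polynomial in $n$. All the planar hardness
results hold for maximum degree 4.

\begin{table}[!ht]
\begin{center}
\caption{PARTITIONING PROBLEMS}\label{tab:part}
\medskip
\begin{tabular}{|l|c|l|l|}
\hline
\textbf{Permitted lengths}&\textbf{Status}&\textbf{Reference}&\textbf{Remark}\\ \hline\hline
all&\textbf{P}&Section \ref{sec:alg}&test the degrees\\ \hline
even&\NPC&Theorem \ref{thm:even}&in \textbf{P} for planar \cite{Sey81}\\ \hline
odd&\NPC&Corollary \ref{cor:main}&\NPC\ for planar\\ \hline
at least $k$, for $k\ge7$&\NPC&Corollary \ref{cor:main}&\NPC\ for planar\\ \hline
divisible by $k$, for $k\ge3$&\NPC&Corollary \ref{cor:main}&\NPC\ for planar\\ \hline
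not divisible by $k$, for $k\ge3$&\NPC&Corollary \ref{cor:main}&\NPC\ for planar\\ \hline
any $L\ne\emptyset$ with $|\even\setminus L|\ge2$&\NPH&Corollary \ref{cor:main}&also for planar, if $L$ is infinite\\ \hline
any $L\supseteq\even$ with no odd&\NPH&Theorem \ref{thm:even}&maximum degree 4\\
element below 30&&&\\ \hline
\end{tabular}
\end{center}
\end{table}

\begin{table}[!ht]
\begin{center}
\caption{SUM PROBLEMS}\label{tab:sum}
\medskip
\begin{tabular}{|l|c|l|l|}
\hline
\textbf{Permitted lengths}&\textbf{Status}&\textbf{Reference}&\textbf{Remark}\\ \hline\hline
all&?&&in \textbf{P} for planar \cite{Sey79}\\ \hline
all except 3&?&&at least as hard as $\Sum(\all)$\\ \hline
every other $L\ne\emptyset$&\NPH&Corollary \ref{cor:main}&also for planar, if $L$ is infinite\\ \hline
\end{tabular}
\end{center}
\end{table}

Two contrasts are worth noting. In planar graphs, partitioning into even
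circuits is easy, while partitioning into odd circuits is NP-complete.
Furthermore, Seymour's two theorems solve $\Sum(\all)$ and $\Part(\even)$ in
planar graphs, but the problem $\Sum(\even)$, which combines the two
requirements, is NP-hard there.

The classification is not complete. We do not determine the complexity of
$\Sum(\all)$, a question that goes back to \cite{AGZ}, nor that of
$\Sum(\{4,5,\dots\})$. (The former reduces to the latter by subdividing every
edge. For triangle-free partitions see \cite{HLZ}.) For $\Part(L)$, the sets
that miss at most one even length are only partly covered.

The closest earlier classification is that of Hell, Kirkpatrick, Kratochv\'\i l
and K\v r\'\i\v z \cite{HKKK}, who partition the \emph{nodes} into
$L$-circuits. Their problem is NP-hard for every nonempty $L$ that misses a
length greater than 4. As far as we know, neither a comparable result for
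edges nor the complexity of $\Part(\even)$ was known.

\section{NP-completeness proofs}\label{sec:npc}

It is convenient to build multigraphs whose edges have positive integer
lengths. At the end each edge is replaced by a path with that many edges. This
changes neither the partitions into circuits nor the lengths of the circuits.
The circuits of a partition are called its \textbf{members}.

We use the following observation twice. Suppose that a node set $U$ is joined
to the other nodes by exactly four edges, its \textbf{legs}, and that these
have distinct ends in $U$. Then any partition into circuits splits the edges
inside $U$ into some whole members and two paths, each path joining two of the
legs.

\subsection{NP-completeness of Problem $\Part(\even)$}

Let $K$ be the complete graph on $\mathbb Z_5$, with the edges $\{i,i+1\}$
coloured red and the edges $\{i,i+2\}$ coloured blue. A \textbf{chain} consists
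of nodes $u_0,u_1,\dots,u_t$, where $t\ge1$, and of two parallel edges between
$u_{j-1}$ and $u_j$ for each $j$. Each such pair of edges is a \textbf{link}.
To \textbf{expand} a node of $K$ means to replace it by a chain, attaching its
two red edges to $u_0$ and its two blue edges to $u_t$.

The coloured graph $K$ is the classical obstruction to circuit partitions with
forbidden transitions, and the use of parallel edges to encode such a
transition is also standard; see \cite{Flei,Jackson}. The next lemma restates
this obstruction.

\begin{lem}\label{lem:K}
Expand all five nodes of $K$. In any partition of the resulting multigraph into
circuits, there is a chain all of whose links are members.
\end{lem}

\begin{proof}
Suppose that some link of a chain is not a member. Then its two edges lie in
different members. A circuit that uses exactly one edge of a link also uses
exactly one edge of each neighbouring link. Hence two different members run
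through the whole chain, and each of them continues with a red edge at one end
and with a blue edge at the other.

If this happens in all five chains, then contracting the chains gives a
partition of $K$ into circuits whose colours alternate. Such a circuit has even
length, so it has length 4. But $K$ has 10 edges.
\end{proof}

The obstruction vanishes when a single node is exempted. For
$i\in\mathbb Z_5$, let $\mathcal K_i$ be the partition of $K$ into the two
triangles $(i,\,i+1,\,i+4)$ and $(i,\,i+2,\,i+3)$ and the circuit
\[
Q_i=(i+1,\ i+2,\ i+4,\ i+3).
\]
The colours of these three circuits alternate at every node other than $i$. At
$i$, one triangle uses both red edges and the other uses both blue edges.

\begin{thm}\label{thm:even}
Problem $\Part(\even)$ is NP-complete, even for graphs of maximum degree 4.
More generally, $\Part(L)$ is NP-hard for these graphs whenever
$L\supseteq\even$ and $L$ has no odd element below 30.
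\end{thm}

\begin{proof}
Membership of $\Part(\even)$ in NP is clear. We reduce from \textsc{3SAT}
\cite{GJ}. Let $\varphi$ be a formula in which every clause has three literals
on distinct variables. We may assume that every variable occurs with both
signs. Call a partition into circuits \textbf{good} if it has no odd member of
length below 30. We construct a graph $G$ such that
\begin{itemize}
\item if $\varphi$ is satisfiable, then $G$ has a partition into even circuits;
\item if $G$ has a good partition, then $\varphi$ is satisfiable.
\end{itemize}
This proves both statements.

A \textbf{switch} is a chain with one link, whose edges have lengths 1 and 2.
Its link has length 3, so it is not a member of a good partition.

A \textbf{coupler} is obtained from $K$ as follows. Expand the nodes $1,2,3,4$
into switches, and give length 2 to the six edges of $K-0$. Remove the node
$0$, but keep its four edges as legs of length 1. Thus there are two red and two
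blue legs. The other edges are the \textbf{inner} edges, and their total length
is $4\cdot3+6\cdot2=24$. (This construction is an analogue of the fragment of
the Petersen graph used in the dot product of Isaacs \cite{Isaacs}.) As Claim
\ref{cl:coupler} will show, a coupler ties together the parities of two paths
and does not let them exchange their ends.

First we define a multigraph $G_0$. For each clause take a copy of $K$, with all
ten edges of length 2. Expand its nodes 3 and 4 into switches. The nodes
$0,1,2$ stand for the three literal occurrences in the clause. Two occurrences
in $\varphi$ are \textbf{opposite} if one is a variable and the other is its
negation. Expand each occurrence $o$ into a chain that has two links, called
\textbf{twins}, for every occurrence opposite to $o$. In each of these links
call one edge \textbf{plain} and the other \textbf{wired}. The plain edges of
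$o$ have length 1 if $o$ is unnegated, and length 2 if it is negated.

Now let $o$ and $o'$ be opposite, with $o$ unnegated. Match the two links of $o$
that belong to $o'$ with the two links of $o'$ that belong to $o$. For each of
the two matched pairs, delete both wired edges and add a new coupler. Attach its
red legs to the two ends of the deleted edge of $o$, and its blue legs to the
two ends of the deleted edge of $o'$. Doing this for all opposite pairs gives
$G$. After the edges are replaced by paths, $G$ is simple and has maximum degree
4.

\begin{cl}\label{cl:coupler}
(a) In a good partition of $G$, one of the two paths inside a coupler joins the
red legs and the other joins the blue legs. Their total length is even and at
most 24.

(b) For each $a\in\{5,6\}$, the inner edges of a coupler can be partitioned into
an even circuit and two paths of length $a$, one joining the red legs and one
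joining the blue legs.
\end{cl}

\begin{proof}
(a) Suppose instead that both paths join a red leg to a blue leg. Put the node
$0$ back, expanded into a chain with one link, and close each path to a circuit
using its two legs and one edge of this link. Together with the members lying
inside the coupler, we obtain a partition of a fully expanded $K$ in which no
link is a member. This contradicts Lemma \ref{lem:K}. The members inside the
coupler have length at most 24, so they are even, and the two paths make up the
rest of the length 24.

(b) Use $\mathcal K_0$. Its triangles give a path through the switches 1 and 4
that joins the red legs, and a path through the switches 2 and 3 that joins the
blue legs. The circuit $Q_0$ takes the remaining edge of each switch. If the
paths use only the long edges of the switches, then they have length 6 and the
circuit has length 12. If each path uses one short edge, then they have length 5
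and the circuit has length 14.
\end{proof}

The two paths of a coupler, together with their legs, play the role of the two
deleted wired edges. If the path between the red legs has length $a$ and the
other has length $b$, then the links of $o$ and $o'$ correspond to circuits of
$G$ of length
\begin{equation}\label{eq:links}
a+3\qquad\text{and}\qquad b+4,
\end{equation}
respectively.

Suppose that $G$ has a good partition. Discard the members lying inside
couplers, and replace the paths through the couplers by the wired edges, as Claim
\ref{cl:coupler}(a) allows. This gives a partition of $G_0$ into circuits. By
Lemma \ref{lem:K}, each clause has a chain all of whose links are members. This
chain is not a switch, so it belongs to an occurrence, which we select. If two
selected occurrences were opposite, then for a coupler between them both
circuits in \eqref{eq:links} would be members of the good partition. Since
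$a+b$ is even and at most 24, one of these circuits is odd and shorter than 30,
a contradiction. So all selected literals can be made true, and $\varphi$ is
satisfiable.

Conversely, fix a satisfying assignment and select one true occurrence in each
clause. For each opposite pair $o,o'$ as above, apply Claim
\ref{cl:coupler}(b) to both of its couplers, with $a=5$ if $o$ is selected and
with $a=6$ otherwise. Give each wired edge of $G_0$ the length of the
corresponding path, legs included. The two paths of a coupler belong to
different components of $G_0$, so it suffices to partition $G_0$ into even
circuits.

Opposite occurrences are not both selected, so by \eqref{eq:links} every link
of a selected occurrence has length 8 or 10. Take these links as members. Twins
have plain edges of equal length and wired edges of equal length. Therefore in
the chain of any occurrence the plain edges form an even path, and so do the
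wired edges. Consider a clause whose selected occurrence is the node
$i\in\{0,1,2\}$, and lift the three circuits of $\mathcal K_i$ as follows. In
the chain of each unselected occurrence, one circuit takes the plain path and
the other takes the wired path. In the two switches, $Q_i$ takes the edges of
length 1. These two are the only odd pieces, and they lie on the same circuit.
So all three circuits are even, and they use all the remaining edges of the
clause.
\end{proof}

\subsection{NP-hardness proofs for planar graphs}

The following problem was proved NP-complete by Kratochv\'\i l \cite{Krat}.

\begin{prob}[\textsc{Bounded Planar 3SAT}]\label{prob:sat}
We are given a CNF formula in which every clause has exactly three literals, on
distinct variables, every variable occurs in at most four clauses, and the
variable--clause incidence graph is planar. Decide whether it is satisfiable.
\end{prob}

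We shall pass through multigraphs drawn in the plane with crossings. In a
\textbf{drawing} the edges are simple curves with no node in their interior.
Apart from common ends, two edges meet only in finitely many proper crossings,
and no three edges cross at one point. Adjacent edges may cross. A circuit is
\textbf{uncrossed} if no two of its edges cross. The proof below first encodes
Problem \ref{prob:sat} by partitions into uncrossed circuits. It then uses two
forbidden lengths to simulate the crossings in a planar multigraph.

\begin{thm}\label{thm:planar}
Let $L$ be infinite. Suppose that there are an even integer $f\ge2$ and an
integer $g\ge f+2$ with $f,g\notin L$. Then it is NP-hard to decide whether a
planar multigraph of maximum degree 4 can be partitioned into $L$-circuits. The
multigraph may be required to have edge multiplicities at most 2, and to be
simple if $f\ge4$.
\end{thm}

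\begin{proof}
Let $\varphi$ be an instance of Problem \ref{prob:sat}, and embed its incidence
graph in the plane. Replace each clause node by a small rectangular box, and
lead its three edges to the top side of the box without crossings. Thicken the
star of each variable $x$ to a disc $R_x$, keeping these discs disjoint. If the
literals of a clause are $y_1,y_2,y_3$ from left to right, then the disc of the
variable of $y_i$ meets the box in a segment $s_it_i$ of the top side. With
$m_i$ the midpoint of this segment, the order along the top side is
\[
s_1,\ m_1,\ t_1,\ s_2,\ m_2,\ t_2,\ s_3,\ m_3,\ t_3 .
\]
We now define a multigraph $H$ together with a drawing.

\medskip\noindent\textbf{Clauses.}
The box of a clause contains the nodes $s_i,t_i$ $(i=1,2,3)$ and $u,u',v',v$,
and the eleven edges
\[
s_1u,\quad s_2u,\quad s_3u',\quad uu',\quad uv,\quad
u'v'\ \text{(twice)},\quad v'v,\quad vt_1,\quad vt_2,\quad v't_3 .
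\]
One of the two edges $u'v'$ is called the \textbf{token}. The nodes $s_i$ have
level 0, the nodes $u,u',v',v$ have levels $1,2,3,4$, and the nodes $t_i$ have
level 5. Each of $u,u',v',v$ has two edges to lower levels and two edges to
higher levels.

To draw these edges, take points $A,w_1,w_2,w_3,B$, from left to right, on a
horizontal line through the box, and take a thin strip just below the segment
$AB$. The edge at $s_i$ closely follows the straight segment $s_iA$ and then
enters the strip at its left end. The edge at $t_i$ closely follows $t_iB$ and
enters the strip at its right end. Everything else lies in the strip, with
$u,u',v',v$ placed from left to right, $u'$ to the left of $w_1$, and $v'$ to
the right of $w_3$. Within the strip all edges are monotone from left to right,
and we braid them so that
\begin{itemize}
\item at each of $u,u',v',v$, the two edges arriving from the left have crossed
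  each other;
\item the token is the topmost edge below $w_1$, $w_2$ and $w_3$.
\end{itemize}
Two segments between parallel lines cross exactly when their ends come in
opposite orders. So the edge at $s_i$ crosses the edge at $t_j$ if and only if
$j<i$.

\medskip\noindent\textbf{Variables.}
Suppose that $x$ occurs in $d\le4$ clauses. Outside the boxes, the boundary of
$R_x$ consists of $d$ arcs. Place two nodes $a_x,b_x$ on one of them. The part
between $a_x$ and $b_x$ becomes an edge $r_x$, and the other $d+1$ parts become
the \textbf{rim edges} of $x$. Add two more edges $e_x$ and $e_{\ov x}$ between
$a_x$ and $b_x$, drawn inside $R_x$ so that they cross each other.

Whenever a literal $y\in\{x,\ov x\}$ is the literal $y_i$ of a clause, pull a
thin finger out of $e_y$. The finger runs inside $R_x$ to $m_i$, follows the
segment $m_iw_i$, and ends immediately after crossing the token. The fingers of
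one edge are kept disjoint, so that $e_y$ stays a simple curve. Within the box,
the finger at $m_i$ crosses only the token, the edges at $s_j$ with $j>i$, and
the edges at $t_j$ with $j<i$.

\medskip
This completes $H$. Its maximum degree is 4. We use the same drawing in every
box and one of finitely many patterns in every disc, so there is an absolute
constant $c$ such that every edge has at most $c$ crossings.

\begin{cl}\label{cl:sound}
If $H$ has a partition into uncrossed circuits, then $\varphi$ is satisfiable.
\end{cl}

\begin{proof}
At each of $u,u',v',v$, the two edges from lower levels cross, so they lie in
different members. Hence the partition splits the edges of a clause into three
paths along which the level increases. Let the path from $s_i$ end at
$t_{\pi(i)}$. Its first and last edges do not cross, so $\pi(i)\ge i$. Since
$\pi$ is a permutation, it is the identity.

It follows that the rim edges of a variable $x$ and its paths in the boxes all
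lie in one member $C_x$. This member contains exactly one of
$r_x,e_x,e_{\ov x}$, and the other two of these edges form a member by
themselves. As $e_x$ and $e_{\ov x}$ cross, $C_x$ contains exactly one of them.
Make the literal $y\in\{x,\ov x\}$ true when $e_y\notin C_x$.

The token of a clause lies on the path from some $s_i$, and hence on $C_x$,
where $x$ is the variable of $y_i$. It crosses $e_{y_i}$. Therefore
$e_{y_i}\notin C_x$, and $y_i$ is true.
\end{proof}

Put $\lambda=2cg+6c+2$, and fix $\ell\in L$ with $\ell\ge26\lambda$. These
constants do not depend on $\varphi$. Assign a \textbf{target length} to each
edge of $H$ as follows. A clause edge gets $\lambda$ times the difference of the
levels of its ends. The edges $e_x$ and $e_{\ov x}$ get $\lambda$, and $r_x$ gets
$\ell-\lambda$. One rim edge of $x$ gets $\ell-(6d+1)\lambda$, and the other $d$
get $\lambda$. Every target length is at least $\lambda$.

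\begin{cl}\label{cl:complete}
If $\varphi$ is satisfiable, then $H$ has a partition into uncrossed circuits,
each of target length $\ell$.
\end{cl}

\begin{proof}
Fix a satisfying assignment and select a true literal in each clause. Split the
edges of the clause into the three paths
\[
s_juvt_j,\qquad s_kuu'v'vt_k,\qquad s_3u'v't_3,\qquad
\text{where }\{j,k\}=\{1,2\}.
\]
We can choose $k$, and share out the two edges $u'v'$, so that the token lies on
the path of the selected literal.

Let $C_x$ consist of the rim edges of $x$, its $d$ paths in the boxes, and the
edge $e_y$ of the false literal $y\in\{x,\ov x\}$. Let $D_x$ consist of $r_x$
and the edge of the true literal. These circuits partition $H$. Each path in a
box has target length $5\lambda$, so all the circuits have target length $\ell$.

It remains to go through the crossings. The edges $e_x$ and $e_{\ov x}$ lie in
different circuits. Two clause edges that cross in the strip lie on different
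paths, because the paths are monotone there. Two clause edges that cross outside
the strip are first or last edges of different paths. Different paths of a
clause belong to different variables. The finger at $m_i$ crosses an edge at
$s_j$ or $t_j$ only for $j\ne i$, and then again the variables differ. Finally,
the token lies on $C_x$, where $x$ is the variable of the selected literal. The
finger of that literal lies on $D_x$, and the other two fingers belong to other
variables.
\end{proof}

Next we remove the crossings. A \textbf{clasp} has four nodes $1,2,3,4$, with
one leg at each. It has two parallel edges $12$ and two parallel edges $34$, all
of length $f/2$, an edge $23$ of length 1, and an edge $14$ of length $g-f-1$.

\begin{cl}\label{cl:clasp}
In a partition into $L$-circuits, the edges of a clasp form a path $1234$ and a
path $2143$, and these paths lie in different members.
\end{cl}

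\begin{proof}
Every circuit inside the clasp has length $f$ or $g$, so none is a member. Thus
the six edges are split into two paths. A path on four nodes has at most three
edges, and it cannot contain two parallel edges. So each path contains one edge
$12$, one edge $34$, and one of $23$ and $14$. The two paths share nodes, so
they lie in different members.
\end{proof}

Let $H'$ be the plane multigraph obtained from $H$ by turning each crossing into
a node. At such a node $z$, let $h_1,h_2,h_3,h_4$ be the edges in cyclic order.
Insert a clasp in the angle between $h_1$ and $h_2$, close to $z$. That is,
subdivide $h_1$ by the nodes $1,4$ and $h_2$ by the nodes $2,3$, with $1$ and $2$
nearer to $z$, and add the double edges $12$ and $34$ across the angle. In the
same way insert a second clasp between $h_3$ and $h_2$, disjoint from the first.
Doing this at all crossings gives a planar multigraph $G$ of maximum degree 4.

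The \textbf{route} of an edge $e$ of $H$ follows $e$ in $G$, except that in each
clasp it uses a path $1234$ in place of the edge $14$, or the complementary path
$2143$ in place of the edge $23$. The routes partition the edges of $G$. A route
passes through at most $2c$ clasps, and has length less than $g$ in each. It has
at most $3c+1$ other edges. Give these length 2, so that the route has length at
most $\lambda$, and then lengthen one of them until the route has the target
length of $e$. After edges are replaced by paths, the only parallel edges are the
pairs $12$ and $34$ in the case $f=2$. The construction takes polynomial time.

Suppose that $\varphi$ is satisfiable. Take the partition from Claim
\ref{cl:complete} and replace each edge by its route. A member contains at most
one of two crossing edges, so it visits each crossing node and each clasp at most
once. We obtain a partition of $G$ into circuits of length $\ell\in L$.

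Conversely, suppose that $G$ has a partition into $L$-circuits. In every clasp,
replace the two paths from Claim \ref{cl:clasp} by the edges $14$ and $23$, and
suppress the nodes of the clasp. This gives a partition of $H'$ into circuits in
which, at every crossing node, $h_2$ lies in a different member from both $h_1$
and $h_3$. Thus one member contains $h_1$ and $h_3$, and a different member
contains $h_2$ and $h_4$. We have a partition of $H$ into uncrossed circuits, and
$\varphi$ is satisfiable by Claim \ref{cl:sound}.
\end{proof}

\subsection{NP-completeness proofs for finite sets of lengths}

This case is a short deduction from the following theorem of Colbourn
\cite{Col}, which builds on Holyer's construction \cite{Holyer}.

\begin{thm}[Colbourn \cite{Col}]\label{thm:col}
It is NP-complete to decide whether the edge set of a tripartite graph can be
partitioned into triangles.
\end{thm}

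\begin{cor}\label{cor:finite}
Problem $\Part(L)$ is NP-complete for every finite nonempty $L$.
\end{cor}

\begin{proof}
Let $\ell=\max L$, and take a tripartite graph with classes $X,Y,Z$. We may
assume that any two classes are joined by the same number $m$ of edges, since
otherwise there is no partition into triangles. Give the $X$--$Y$ edges length
$\ell-2$ and all other edges length 1. Every triangle now has length $\ell$, so
a partition into triangles is a partition into $L$-circuits. Every other circuit
through an $X$--$Y$ edge has at least three further edges, so it is longer than
$\ell$. Hence in a partition into $L$-circuits the $m$ edges between $X$ and $Y$
lie in $m$ triangles, and these use all $3m$ edges.
\end{proof}

We can now complete the tables.

\begin{cor}\label{cor:main}
Let $L\subseteq\{3,4,\dots\}$ be nonempty.
\begin{itemize}
\item[(a)] If $L$ misses some integer greater than 3, then $\Sum(L)$ is NP-hard,
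  even with all weights in $\{1,2\}$.
\item[(b)] If $L$ misses an even integer $f\ge4$ and an integer $g\ge f+2$, then
  $\Part(L)$ is NP-hard. In particular this holds if
  $|\even\setminus L|\ge2$.
\end{itemize}
If $L$ is infinite, then both statements hold for planar graphs of maximum
degree 4.
\end{cor}

\begin{proof}
For finite $L$ use Corollary \ref{cor:finite}, noting that $\Part(L)$ is the
case $w\equiv1$ of $\Sum(L)$. For infinite $L$, part (b) is contained in Theorem
\ref{thm:planar}. For part (a), apply that theorem with $f=2$, and read each
pair of parallel edges as one edge of weight 2.
\end{proof}

\section{Algorithms}\label{sec:alg}

The polynomial entries of the tables follow from known theorems, which we recall
for completeness.

\paragraph{Algorithm for $\Part(\all)$.}
A partition into circuits exists if and only if all degrees are even. If in
addition the maximum degree is at most 3, then the nontrivial components are
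circuits and the partition is unique. So the degree bound 4 in Theorems
\ref{thm:even} and \ref{thm:planar} is the smallest at which there is any choice
to make.

\paragraph{Algorithm for $\Part(\even)$ in graphs with no $K_5$ minor.}
By \cite{Sey81,Zhang}, the answer is positive if and only if all degrees are
even and every block has an even number of edges. This can be checked in linear
time.

\paragraph{Algorithm for $\Sum(\all)$ in graphs with no Petersen minor.}
By \cite{Sey79,AGZ}, the answer is positive if and only if the total weight at
each node is even and no edge carries more than half the weight of a cut
containing it. The second condition is checked by one minimum cut computation
for each edge.

\end{document}
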